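\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Rem}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Constrained Willmore Hopf tori via monodromy]{Constrained Willmore Hopf tori and the monodromy of curves in the $2$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53A04, 53A05, 49Q10}


\begin{abstract}
We give an elementary proof of a theorem of L.~Heller: for every length and enclosed area allowed by the isoperimetric inequality, the bending energy of closed curves in $S^2$ has a smooth minimizer. Consequently every conformal type is realized by a constrained Willmore Hopf torus. The closing condition and the area constraint are combined into one equation for a monodromy in $U(2)$, and the minimizer is obtained as a solution of this equation of least $L^2$-norm. Its curvature is an affine function of the position, which makes the regularity immediate.
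\end{abstract}

\maketitle

\section{Introduction}
A conformal immersion $f$ of a compact Riemann surface into $S^3$ is constrained Willmore if the energy $\mathcal W(f)=\int (H^2+1)\,dA$ is stationary under all infinitesimal conformal variations, see \cite{BoPetP}. By \cite{KS} a conformal class contains a smooth minimizer of $\mathcal W$ as soon as it contains an immersion with energy less than $8\pi$. For tori, critical points can be found in every class by imposing a symmetry.\\

The preimage of a closed curve in $S^2$ under the Hopf fibration is a flat torus. Pinkall \cite{P} computed its conformal type from the length and the enclosed area of the curve, and showed that all types occur. Heller \cite[Theorem~1 and Corollary~1]{H} proved that the bending energy has a smooth minimizer for all admissible values of these two quantities, and hence that every conformal class contains a constrained Willmore torus. Her proof takes a first competitor from Pinkall's embedding theorem and minimizes over curves of class $W^{2,2}$, using the Arzel\`a--Ascoli and Gau\ss--Bonnet theorems. For regularity it rewrites the Euler--Lagrange equation along a lift to $S^3$, deduces that the curvature has bounded variation, and applies Calder\'on--Zygmund estimates. The passage to tori relies on symmetric criticality.\\

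In this paper we prove the same theorem and corollary without these tools. We also use the direct method, but the unknown is the curvature $\kappa\in L^2$, and the only constraint is that a unitary $2\times2$ matrix $M(\kappa)$ equals $e^{-iA/2}I$. A chain of circles satisfies it. One product rule computation shows that $M$ is weakly continuous and gives its derivative. The inverse function theorem then yields
$$\kappa=c+\langle a,\gamma\rangle,\qquad c\in\R,\ a\in\R^3,$$
for a minimizing curve $\gamma$. Smoothness and the Euler--Lagrange equation are read off from this identity, so no variation of a nonsmooth curve in $S^2$ has to be computed and no equation of higher order has to be solved weakly. The parametrizations by elliptic functions in the second part of \cite{H} are not needed and are not discussed.\\

Several of the ideas have earlier sources. Treating the curvature of an elastic curve as a control, with weak compactness in $L^2$ and a distinction between normal and abnormal multipliers, is the approach of Jurdjevic \cite{J1,J2}. Saldanha and Z\"uhlke \cite{SZ} describe spherical curves by square integrable data and use the final Frenet frame as the constraint map. The identity for $\kappa$ is a form of the Killing field of Langer and Singer \cite{LS}. The holonomy formula in Lemma~\ref{closing} and the lattice of a Hopf torus are due to \cite{P}, and the criticality computation in Corollary~\ref{tori} follows \cite{BoPetP}. Our contribution is to put both constraints into one monodromy and to obtain from it a short, complete proof. Beyond textbook facts we quote only the first variation of $\mathcal W$, and only for the corollary.

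\section{Closed curves in the $2$-sphere}
\noindent
Closed curves are regular and parametrized by arclength. They may intersect themselves or be multiply covered.

\begin{Def}
Let $\gamma$ be a smooth closed curve in the unit sphere $S^2$ with geodesic curvature $\kappa$. Its \emph{energy} is $\mathcal E(\gamma)=\int(\kappa^2+1)\,ds$. Its \emph{enclosed area} is the integral of the area form $\vol$ over a smooth map from the disc to $S^2$ with boundary $\gamma$, taken modulo $4\pi$. The curve is \emph{constrained elastic} if it is critical for $\mathcal E$ among curves of the same length and enclosed area.
\end{Def}

\subsection{Closing Conditions}
We identify $\R^3$ with the trace free Hermitian $2\times2$ matrices, so that $\langle X,Y\rangle=\frac12\tr(XY)$ and
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$$
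is a positive orthonormal basis. The group $U(2)$ acts on $\R^3$ by conjugation through rotations.

Fix $L>0$. Let $\mathcal H=L^2([0,L],\R)$ with norm $\|\cdot\|$, and extend its elements $L$-periodically to $\R$. For $\kappa\in\mathcal H$ let $F=F_\kappa:\R\to U(2)$ be the locally absolutely continuous solution of the linear equation
\begin{equation}\label{frame}
F'=F\begin{pmatrix}0&-\frac12\\[2pt] \frac12&i\kappa\end{pmatrix},\qquad F(0)=I.
\end{equation}
Its \emph{monodromy} $M(\kappa):=F(L)$ satisfies $F(s+L)=M(\kappa)F(s)$. Put
$$\gamma=\gamma_\kappa=F\sigma_3F^*,\qquad T=F\sigma_1F^*,\qquad N=F\sigma_2F^*=\gamma\times T.$$
Taking commutators of the $\sigma_j$ with the matrix in \eqref{frame} gives the Frenet equations
\begin{equation}\label{frenet}
\gamma'=T,\qquad T'=\kappa N-\gamma,\qquad N'=-\kappa T.
\end{equation}
Thus $\gamma_\kappa$ is a $C^1$ curve of unit speed in $S^2$ with geodesic curvature $\kappa$. By uniqueness for \eqref{frenet}, every smooth closed curve of length $L$ and curvature $\kappa$ is a rotation of $\gamma_\kappa$.

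\begin{Lem}\label{closing}
Let $\kappa$ be smooth and $L$-periodic. Then $\gamma_\kappa$ is $L$-periodic with enclosed area $A$ if and only if $M(\kappa)=e^{-iA/2}I$.
\end{Lem}

\begin{proof}
The curve is $L$-periodic exactly if $M(\kappa)$ commutes with $\sigma_3$ and $\sigma_1$, that is, if $M(\kappa)$ is scalar. It remains to identify the scalar.

Let $p:S^3\to S^2$, $p(z)=2zz^*-I$, be the Hopf fibration and let $\alpha=\im(z^*dz)$. If $\psi,\varphi$ are the columns of a unitary matrix $F$, then $dp_\psi$ maps the basis $i\psi,\frac12\varphi,\frac i2\varphi$ to $0,F\sigma_1F^*,F\sigma_2F^*$. As $d\alpha(v,w)=2\im(v^*w)$, this shows $d\alpha=\frac12p^*\vol$.

For $F=F_\kappa$ we have $p(\psi)=\gamma$ and $\alpha(\psi')=0$. Lift a disc spanning $\gamma$ to $S^3$. Its boundary is a closed curve $e^{i\theta}\psi$, along which $\alpha=d\theta$. By Stokes' theorem $\theta(L)-\theta(0)=A/2$, so $\psi(L)=e^{-iA/2}\psi(0)$.
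\end{proof}

\subsection{Variation of the Monodromy}

\begin{Lem}\label{monodromy}
The map $M:\mathcal H\to U(2)$ takes weakly convergent sequences to convergent ones. It is of class $C^1$, with
\begin{equation}\label{dM}
dM_\kappa(h)=\frac i2\Big(\int_0^L h\,(I-\gamma_\kappa)\,ds\Big)M(\kappa).
\end{equation}
\end{Lem}

\begin{proof}
We write $|\cdot|$ for the operator norm. For $\kappa,h\in\mathcal H$ and $s\in[0,L]$ let
$$K=F_\kappa F_{\kappa+h}^*,\qquad U(s)=\frac i2\int_0^s h\,(I-\gamma_\kappa).$$
Since $\frac12(I-\gamma_\kappa)$ is an orthogonal projection, $|U'|=|h|$ and $|U|\le\sqrt L\,\|h\|$. Equation \eqref{frame} gives $K'=-U'K$, and therefore
$$\big((I+U)K\big)'=-UU'K.$$
Integrate over $[0,L]$ and multiply by $M(\kappa+h)$ from the right. As $K$ and $M$ are unitary, we get
\begin{equation}\label{estimate}
\big|M(\kappa+h)-M(\kappa)-U(L)M(\kappa)\big|\le\|h\|\Big(\int_0^L|U|^2ds\Big)^{1/2}.
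\end{equation}

If $h_n\to0$ weakly, then $\|h_n\|$ is bounded and the corresponding $U_n$ tend to $0$ pointwise and boundedly. By \eqref{estimate} and dominated convergence, $M(\kappa+h_n)\to M(\kappa)$.

The right hand side of \eqref{estimate} is at most $L\|h\|^2$, which proves \eqref{dM}. This derivative is continuous in $\kappa$, because $|K'|=|h|$ implies $|F_{\kappa+h}-F_\kappa|=|K-I|\le\sqrt L\,\|h\|$ on $[0,L]$.
\end{proof}

\section{Constrained Elastic Curves and Hopf Tori}

\begin{The}\label{main}
Let $L>0$ and $A\in[0,4\pi]$ satisfy
$$L^2-4\pi A+A^2\ge0.$$
Then $\mathcal E$ attains its minimum on the set of smooth closed curves in $S^2$ of length $L$ and enclosed area $A$. The minimizer is constrained elastic, and its curvature solves
\begin{equation}\label{EL}
\kappa''+\tfrac12\kappa^3+(\mu+1)\kappa+\lambda=0
\end{equation}
for some $\mu,\lambda\in\R$.
\end{The}

\begin{Rem}
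The area is defined modulo $4\pi$, and the isoperimetric inequality refers to its representative in $[0,4\pi]$. For the other representatives it would be vacuous. The inequality enters only in the first step below, so a smooth minimizer exists whenever there is any closed curve with the given length and area.
\end{Rem}

\begin{proof}
By Lemma~\ref{closing} the curvature $\kappa$ of every competitor lies in
$$\mathcal S:=\{\kappa\in\mathcal H\mid M(\kappa)=e^{-iA/2}I\},$$
and its energy is $\|\kappa\|^2+L$. Conversely, every element of $\mathcal S$ that is smooth on $\R$ defines a competitor. It therefore suffices to find an element of $\mathcal S$ of least norm and to show that it is smooth and solves \eqref{EL}.

\medskip\noindent
\emph{The set $\mathcal S$ is not empty.}
A circle enclosing the area $b\in(0,4\pi)$ has length $\ell(b)=\sqrt{b(4\pi-b)}$ and, by Lemma~\ref{closing}, monodromy $e^{-ib/2}I$. By assumption $L\ge\ell(A)$. Since $\ell$ takes all values in $(0,2\pi]$, we can write
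$$L=\ell(A)+2n\,\ell(b)$$
with an integer $n\ge0$ and $b\in(0,4\pi)$. Let $\kappa$ be the step function that describes one circle of area $A$ (omitted if $\ell(A)=0$), then $n$ circles of area $b$, then $n$ circles of area $4\pi-b$. The lengths add up to $L$ and the monodromies multiply to $e^{-i(A+4\pi n)/2}I$. Hence $\kappa\in\mathcal S$.

\medskip\noindent
\emph{There is an element of least norm.}
A minimizing sequence for the norm on $\mathcal S$ has a weakly convergent subsequence. Its limit $\kappa$ lies in $\mathcal S$ by Lemma~\ref{monodromy}, and has least norm because the norm is weakly lower semicontinuous. Let $\gamma=\gamma_\kappa$. This curve is $L$-periodic, since $M(\kappa)$ is scalar.

\medskip\noindent
\emph{The curvature is an affine function of $\gamma$.}
Consider the $C^1$ map
$$\mathcal H\to\R\times U(2),\qquad k\mapsto(\|k\|^2,M(k)).$$
By minimality its image contains no neighbourhood of the value at $\kappa$. By the inverse function theorem its derivative at $\kappa$ is therefore not surjective. According to \eqref{dM} this derivative is, up to a linear isomorphism of the target,
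$$h\mapsto\Big(\int_0^Lh\kappa\,ds,\ \int_0^Lh\,ds,\ \int_0^Lh\gamma\,ds\Big)\in\R\times\R\times\R^3.$$
So $\kappa$, the constant $1$ and the three coordinates of $\gamma$ are linearly dependent in $\mathcal H$. If the last four functions are already dependent, then the unit speed $C^1$ curve $\gamma$ lies in a plane, so it runs along a circle and $\kappa$ is constant. Otherwise $\kappa$ lies in their span. In both cases there are $c\in\R$ and $a\in\R^3$ with
\begin{equation}\label{height}
\kappa=c+\langle a,\gamma\rangle
\end{equation}
almost everywhere on $[0,L]$, and by periodicity on $\R$.

\medskip\noindent
\emph{The minimizer is smooth.}
By \eqref{height} we may take $\kappa$ to be continuous. If $\kappa\in C^m(\R)$, then $F\in C^{m+1}(\R)$ by \eqref{frame}, and so $\kappa\in C^{m+1}(\R)$ by \eqref{height}. Thus $\kappa$ is smooth, and $\gamma$ is the desired minimizer. Finally, \eqref{frenet} and \eqref{height} give $\kappa'=\langle a,T\rangle$ and $\langle a,N\rangle'=-\kappa\kappa'$. Hence $\langle a,N\rangle=-\frac12\kappa^2-\mu$ for a constant $\mu$, and
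$$\kappa''=\kappa\langle a,N\rangle-\langle a,\gamma\rangle=-\tfrac12\kappa^3-(\mu+1)\kappa+c.$$
This is \eqref{EL} with $\lambda=-c$.
\end{proof}

\subsection{Conformal Types}
Let $f$ be an immersion of a closed surface into $S^3$ with unit normal $\nu$, second fundamental form $\II$ and mean curvature $H=\frac12\tr\II$. Under a variation $\dot f=u\nu+df(X)$ the Willmore energy changes by
\begin{equation}\label{firstvariation}
\dot{\mathcal W}=\int u\,\big(\Delta H+2H(H^2-\det\II)\big)\,dA,
\end{equation}
see \cite{W} or \cite[Section~4]{BoPetP}. The variation is \emph{conformal} if the induced variation $\dot g$ of the metric is pointwise a multiple of $g$.

\begin{Cor}\label{tori}
Every Riemann surface of genus one admits a conformal immersion into $S^3$ as a flat constrained Willmore Hopf torus.
\end{Cor}

\begin{proof}
Write the surface as $\C/2\pi(\Z+\tau\Z)$ with $0\le\re\tau<1$ and $\im\tau\ge\sqrt3/2$, and put $A+iL=4\pi\tau$. Then $L^2>4\pi^2\ge4\pi A-A^2$, so Theorem~\ref{main} applies. Let $\kappa$ be the curvature of the minimizer, let $\psi,\varphi$ be the columns of $F_\kappa$, and define
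$$f(x+iy)=e^{ix}\psi(2y).$$
This map parametrizes $p^{-1}(\gamma_\kappa)$. Since $\psi(s+L)=e^{-iA/2}\psi(s)$, it has the periods $2\pi$ and $\frac12(A+iL)=2\pi\tau$. By \eqref{frame} the vectors $f_x=if$ and $f_y=e^{ix}\varphi(2y)$ are orthonormal, so $f$ is isometric. With respect to the normal $\nu=if_y$ we obtain
$$\II=\begin{pmatrix}0&1\\1&2H\end{pmatrix},\qquad H=\kappa(2y).$$
By \eqref{EL},
$$\Delta H+2H(H^2-\det\II)=4\kappa''+2\kappa^3+2\kappa=-(4\mu+2)H-4\lambda.$$
A variation $u\nu+df(X)$ changes the metric by $\dot g_{jk}=\partial_jX_k+\partial_kX_j-2u\,\II_{jk}$. It is thus conformal exactly if
$$2u=\partial_yX_1+\partial_xX_2,\qquad 2uH=\partial_yX_2-\partial_xX_1.$$
Integration over the torus gives $\int u\,dA=\int uH\,dA=0$, and so $\dot{\mathcal W}=0$ by \eqref{firstvariation}.
\end{proof}

\end{document}
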